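# On the Zero Crossings of Bandpass Signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Logan proved in 1977 that a signal occupying less than one octave is, with certain exceptions, determined by its sign. Whether this determination is stable has remained unclear. We first prove that the sign of every bounded signal in such a band controls its instantaneous phase modulo $\pi$, with a Hölder exponent that depends only on the ratio of the band edges. For periodic signals we then identify exactly those that can be recovered in full with Lipschitz stability. Their condition number is bounded above and below by fixed powers of the distance to an explicit exceptional set, up to factors polynomial in the highest harmonic. The exponents do not grow with the number of harmonics. It follows that every periodic signal, after a small random in-band perturbation, can be recovered by a linear program from polynomially many noisy signs. The stability theorems fail for a full octave.

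## I. Introduction

This paper establishes the stability of the representation of a bandpass signal by its zero crossings. Interest in this representation goes back to the intelligibility of infinitely clipped speech [1], and it later became central to theories of early vision [2]. It also describes what is retained by a receiver that has a comparator but no amplitude quantizer.

The basic result is the uniqueness theorem of Logan [3], for bands narrower than one octave. Logan himself judged that actual recovery, under his general conditions, would be difficult and impractical. Later authors regarded the representation as unstable and supplemented it with amplitude or gradient information [4], [5]. Reconstruction algorithms have been proposed and tested numerically [6], [7], [8]. To our knowledge, however, no stability estimate has been proved under Logan's bandwidth hypothesis with control of the dependence on the dimension.

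The difficulty is that the signal chooses its own sampling times. Zero crossings can cluster, leave long gaps, or disappear under a tiny perturbation. Classical sampling theorems therefore give no uniform estimate, and compactness gives no usable constant.

Our aim is to supply such estimates. The phase is treated for all bounded signals on the line. Recovery of the amplitude is treated for periodic signals, the setting in which computational cost is naturally measured.

Section II fixes notation and states the questions. Section III gives a sampling inequality for zero crossings, and Section IV applies it to the phase. Section V determines the condition number of the full recovery problem, and Section VI turns this into an algorithm. A discussion follows. The longer proofs are in the appendices.

## II. Background

### A. Bandpass Signals

Fix band edges $0<a<b<2a$ and set
$$
n=b-a,\qquad \varepsilon=\frac{2a-b}{b}\in(0,1).
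$$
Thus $n$ is the bandwidth, and $\varepsilon$ measures how far the band falls short of an octave. Let $\mathcal B$ be the space of signals $x=\operatorname{Re}X$, where $X$ is bounded and has spectrum in $[a,b]$. We call $X=x+i\tilde x$ the *analytic signal*, and use the envelope norm
$$
\|x\|=\sup_{t\in\mathbb R}|X(t)|.
$$
The analytic signals of $y$ and $u$ are written $Y$ and $U$. The letters $C,c$ denote positive absolute constants, which may change from line to line.

We use the following standard facts [9]. A bounded function $f$ with spectrum in $[-\omega,\omega]$ is entire and satisfies
$$
|f(t+is)|\le e^{\omega|s|}\|f\|_\infty,\qquad \|f'\|_\infty\le\omega\|f\|_\infty. \tag{1}
$$
Applying the first bound after demodulating by the center frequency gives
$$
|X(t+is)|\le e^{-as}\|x\|,\qquad s\ge0. \tag{2}
$$

### B. Logan's Theorem

Suppose that $x,y\in\mathcal B$ have the same sign, and that neither shares a zero with its Hilbert transform, apart from simple real zeros. Logan's theorem [3] states that $x$ and $y$ are then proportional. His proof uses the function
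$$
q=x\tilde y-y\tilde x=\operatorname{Im}(\overline X\,Y), \tag{3}
$$
in which each signal demodulates the other. It has spectrum in $[-n,n]$ and vanishes at the common zero crossings, which are too numerous for $q$ to be nonzero. We use the same function.

### C. Disagreement of Signs

**Definition 1 (The Sign Discrepancy).** For real signals $x$ and $y$, let
$$
d(x,y)=\sup\{\min(|x(t)|,|y(t)|):x(t)y(t)\le0\},
$$
with $\sup\emptyset=0$.

Thus $d=0$ means that the signs never conflict. If $x$ and $y$ give the same comparator output after each is corrupted by noise of size at most $\nu$, then $d\le\nu$. No smoothness or spectral condition is placed on the noise.

### D. Outstanding Questions

Logan's theorem concerns the case $d=0$. It leaves three questions.

1. What is determined when $d$ is small but positive?
2. For which signals is recovery stable, and how large is the stability constant?
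3. Can recovery be performed at polynomial cost and with polynomial precision?

## III. Sampling at Zero Crossings

### A. Theorem

The following inequality replaces Logan's count of zeros.

**Theorem 1 (The Zero-Crossing Sampling Theorem).** *Let $u\in\mathcal B$ with $\|u\|\le2$. Let $q$ be any bounded function with spectrum in $[-n,n]$ such that $|q|\le\nu$ at every real zero of $u$. Then for every $R\ge1$,*
$$
\|uq\|_\infty\le150Re^{-\varepsilon R}\|q\|_\infty+4000e^{6R}\nu. \tag{4}
$$

*Proof.* See Appendix A. ∎

### B. Comments and Interpretation

Nothing is assumed about the spacing of the zeros or the slope at them. The proof retains only those crossings at which $u$ passes between two levels $\pm\eta$, and forms a Blaschke product $G$ for a strip with these zeros.

The product $uG$ has nearly constant sign. It also has nearly zero mean, because $u$ has no low frequencies. Hence it is small. This is a quantitative form of the classical argument for the Sturm–Hurwitz theorem; see [10] for that theorem and its extension to the line. Dividing $q$ by $G$ costs a factor governed by $n$, while the gain is governed by $a$. The gain prevails exactly when $b<2a$.

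## IV. Recovery of the Phase

### A. Theorem

**Theorem 2 (The Phase Stability Theorem).** *For all $x,y\in\mathcal B$ with $\|x\|,\|y\|\le1$,*
$$
\|x\tilde y-y\tilde x\|_\infty\le\frac{210}{\varepsilon}\,d(x,y)^{\varepsilon/16}. \tag{5}
$$

*Proof.* Write $d=d(x,y)$, $u=x+y$ and $Q=\|q\|_\infty\le1$, with $q$ as in (3). Considering separately the cases $xy>0$ and $xy\le0$ gives
$$
|x|\le|u|+d,\qquad |q|\le|x|+|y|\le|u|+2d. \tag{6}
$$
In particular $|q|\le2d$ at the zeros of $u$. Theorem 1 yields
$$
\|uq\|_\infty\le150Re^{-\varepsilon R}Q+8000e^{6R}d. \tag{7}
$$
By (6), $Q^2\le\|uq\|_\infty+2dQ$. Solving the resulting quadratic inequality gives
$$
Q\le150Re^{-\varepsilon R}+90e^{3R}\sqrt d.
$$
If $d=0$, let $R\to\infty$. If $0<d\le e^{-8}$, take $R=\frac18\log(1/d)$ and use $d^{\varepsilon/16}\log(1/d)\le6/\varepsilon$. If $d>e^{-8}$, the right side of (5) exceeds one. ∎

### B. Comments and Interpretation

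In terms of the instantaneous phases $\phi_x$ and $\phi_y$,
$$
|q|=|X|\,|Y|\,|\sin(\phi_x-\phi_y)|.
$$
The sign therefore determines the phase modulo $\pi$ stably wherever the envelopes are not small. There are no exceptional signals, and neither periodicity nor finite energy is required.

The bandwidth condition cannot be relaxed. If $b\ge2a$, the band contains both
$$
x=\cos at,\qquad y=(1+\sin at)\cos at=\cos at+\tfrac12\sin2at. \tag{8}
$$
For this pair $d=0$, but $q=-\frac12\cos at$.

## V. Recovery of the Signal

From now on $a$ and $b$ are integers, so that $b\ge3$ and $1/\varepsilon\le b$. All signals belong to the space $\mathcal P\subset\mathcal B$ of $2\pi$-periodic signals. We write
$$
X(t)=e^{iat}P(e^{it}),\qquad P^*(z)=z^n\overline{P(1/\bar z)},
$$
where $P$ is a polynomial of degree at most $n$. Norms of polynomials are suprema on the unit circle.

### A. The Exceptional Set

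**Definition 2 (The Margin).** The *exceptional set* $\mathcal D\subset\mathcal P$ consists of the signals satisfying at least one of the following conditions.

- **(D1)** $P(\zeta)=P^*(\zeta)=0$ for some $|\zeta|<1$.
- **(D2)** $X(t)=0$ and $x'(t)=0$ for some real $t$.

For $\|x\|=1$, the *margin* is $\delta(x)=\operatorname{dist}(x,\mathcal D)\le1$.

With $\zeta\ne0$, condition (D1) says that $x$ and $\tilde x$ have a common nonreal zero. With $\zeta=0$, it says that both edge harmonics are absent.

Let $L_\zeta$ be the space of signals whose polynomial is divisible by $(z-\zeta)(1-\bar\zeta z)$ with a quotient of degree at most $n-2$. Let $L'_t$ be the space defined by (D2) at time $t$. These have real codimensions four and three, and
$$
\mathcal D=\bigcup_{|\zeta|\le1}L_\zeta\ \cup\ \bigcup_{t}L'_t. \tag{9}
$$
Here the spaces $L_\zeta$ with $|\zeta|=1$ are contained in the second union. By compactness of the parameters, $\mathcal D$ is closed.

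**Definition 3 (The Condition Number).** For $\|x\|=1$, let $\kappa(x)\in[0,\infty]$ be the least constant such that
$$
\|x-y\|\le\kappa(x)\,d(x,y)\qquad\text{for all }y\in\mathcal P\text{ with }\|y\|=1.
$$
We put $\kappa(x)=\infty$ if no finite constant exists. Note that no nondegeneracy is required of the competitor $y$.

### B. Theorem

**Theorem 3 (The Condition Number Theorem).** *Let $x\in\mathcal P$ with $\|x\|=1$. Then $\kappa(x)$ is finite if and only if $x\notin\mathcal D$. In that case, with $\delta=\delta(x)$,*
$$
\frac1{96\,b^5\sqrt\delta}\ \le\ \kappa(x)\ \le\ \Big(\frac b\delta\Big)^{C/\varepsilon}. \tag{10}
$$

*Proof.* The upper bound is proved in Appendix B. The lower bound, including the case $x\in\mathcal D$, is proved in Appendix C. ∎

### C. Comments and Interpretation

For a fixed ratio of band edges, (10) says that $\kappa$ is polynomially bounded in $b$ if and only if $1/\delta$ is. Relations between conditioning and distance to ill-posedness are familiar in numerical analysis [11]. The essential feature here is that the exponent does not increase with the dimension $2(n+1)$ of the signal space.

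The theorem also locates the instability attributed to zero crossings. Any severe loss of accuracy requires the signal to be close to $\mathcal D$. This happens, for example, when the envelope is very small over an interval.

The signal $x$ in (8) has $P=1$ and satisfies neither (D1) nor (D2). Thus Theorem 3 also fails when $b\ge2a$.

## VI. Application

### A. Randomly Perturbed Signals

In the spirit of smoothed analysis [12], we show that a small perturbation makes any signal well conditioned. Let $w\in\mathcal P$ be the random signal whose polynomial has coefficients with independent standard normal real and imaginary parts.

**Theorem 4 (The Dither Theorem).** *Let $x_0\in\mathcal P$ with $\|x_0\|\le1$, let $0<\sigma,\beta<1$, and set $x=x_0+\sigma w$. With probability at least $1-\beta$,*
$$
\delta\Big(\frac{x}{\|x\|}\Big)\ge c\,\frac{\sigma^2\beta^{5/2}}{b^6},
\qquad
\kappa\Big(\frac{x}{\|x\|}\Big)\le\Big(\frac b{\sigma\beta}\Big)^{C/\varepsilon}.
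$$

*Proof.* See Appendix D. ∎

### B. Reconstruction from Noisy Signs

Let $t_m=2\pi m/M$ for $1\le m\le M$, where $M>2b$. Suppose that $\|x\|=1$ and that we observe signs $s_m=\pm1$ satisfying $s_mx(t_m)\ge-\nu$. The signs may thus be arbitrary wherever $|x|\le\nu$. Consider the linear program
$$
\begin{aligned}
&\text{minimize }v\ \text{ over }y\in\mathcal P,\ v\ge0,\\
&\text{subject to }\ s_my(t_m)\ge-v\ \text{ for all }m,\qquad \frac1M\sum_m s_my(t_m)=1.
\end{aligned} \tag{11}
$$
The linear normalization is the one used in one-bit compressed sensing [13].

**Theorem 5 (The Reconstruction Theorem).** *If $x\notin\mathcal D$ and $\nu\le1/(8b)$, every solution of (11) satisfies*
$$
\Big\|x-\frac y{\|y\|}\Big\|\le\Big(\frac b{\delta(x)}\Big)^{C/\varepsilon}\Big(4b\nu+\frac{\pi b}M\Big).
$$

*Proof.* The mean of $x(t_m)^2$ is half the sum of the squared moduli of the coefficients of $P$. Since $\|P\|=1$, it is at least $1/(2b)$. Also $s_mx(t_m)\ge x(t_m)^2-2\nu$, so the mean of $s_mx(t_m)$ is at least $1/(4b)$. A multiple of $x$ is therefore feasible with $v\le4b\nu$.

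The normalization forces $\|y\|\ge1$ for any solution. Hence $y_1=y/\|y\|$ satisfies $s_my_1(t_m)\ge-4b\nu$.

Given $t$, choose the nearest grid point $t_m$. By (1), both $s_mx(t)$ and $s_my_1(t)$ are at least $-4b\nu-\pi b/M$. If $x(t)y_1(t)\le0$, one of these two numbers is nonpositive. Thus $d(x,y_1)\le4b\nu+\pi b/M$, and Theorem 3 applies. ∎

To combine the last two theorems, take any $x_0\in\mathcal P$ of unit norm and an accuracy $\alpha\in(0,1)$. Add a dither of size $\sigma=c\alpha\beta/b$, which need not be known to the decoder. Then, with probability at least $1-2\beta$, the normalized output of (11) is within $\alpha$ of $x_0$, provided that $M$ and $1/\nu$ are at least $(b/\alpha\beta)^{C/\varepsilon}$.

## VII. Discussion

For any fixed ratio of band edges below two, the three questions of Section II have the following answers. The phase is always Hölder stable. A periodic signal is Lipschitz stable exactly when it lies outside $\mathcal D$, with a constant polynomially related to its distance from $\mathcal D$. Recovery has polynomial cost whenever that distance is at least inverse polynomial, which a small dither ensures with high probability.

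We have not determined the optimal exponents in (5) and (10). Nor do we claim an amplitude estimate for nonperiodic signals. There, slowly varying positive gains are an additional ambiguity, and a different formulation is needed.

## Appendix A. Proof of the Zero-Crossing Sampling Theorem

Rescale time so that $b=1$. Then $a-n=\varepsilon$. Put
$$
\eta=e^{-aR}\ge e^{-R},\qquad \Sigma=\{t:|\operatorname{Im}t|\le R\},\qquad W(t)=\cosh^{-2}\frac{\pi t}{4R}.
$$
We have $\int_{\mathbb R}W=8R/\pi$, and $|W(t)|\le2W(\operatorname{Re}t)$ on $\Sigma$.

*Selection of zeros.* Call a bounded component $(s^-,s^+)$ of $\{t\in\mathbb R:|u(t)|<\eta\}$ a *transition* if $u(s^-)=-u(s^+)$. Choose one zero of $u$ in each transition, and let $T$ be the set of chosen zeros. Since $|u'|\le2$, distinct points of $T$ are at least $\eta$ apart. Define
$$
G=\prod_{\tau\in T}g_\tau,\qquad g_\tau(t)=\pm\tanh\frac{\pi(t-\tau)}{4R},
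$$
with signs such that $g_\tau(0)\ge0$. An empty product is one. The product converges locally uniformly for $|\operatorname{Im}t|<2R$. Each factor has modulus at most one on $\Sigma$, and modulus one on its boundary.

If $F$ is holomorphic on $\Sigma$, bounded there by $A$, and zero on $T$, then
$$
|F|\le A|G|\quad\text{on }\Sigma. \tag{12}
$$
This follows by applying the Phragmén–Lindelöf principle to $F$ divided by finite subproducts and passing to the limit.

*Smallness of $uG$.* On the real line $G$ is real and changes sign exactly on $T$. Two points where $|u|\ge\eta$ give the same sign of $u$ exactly when an even number of transitions lie between them. Replacing $G$ by $-G$ if necessary, we therefore have $uG\ge0$ wherever $|u|\ge\eta$. Consequently $|uG|\le uG+2\eta$ on $\mathbb R$.

Fix a real $t_0$ and write $W_0(t)=W(t-t_0)$. Shift the contour to $\operatorname{Im}t=R$, where $|U|\le2\eta$ by (2). This gives
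$$
\Big|\int_{\mathbb R}UGW_0\Big|\le\frac{32\eta R}\pi .
$$
Taking real parts, we obtain
$$
\int_{\mathbb R}|uG|\,W_0\le\frac{48\eta R}{\pi}\le16\eta R. \tag{13}
$$

*Interpolation.* By (1) and (12), $|u|\le2e^R|G|$. Hence $|G(s^\pm)|\ge\eta e^{-R}/2$ at the ends of each transition.

Let $G_\tau=G/g_\tau$, and let $(s^-,s^+)$ be the transition containing $\tau$. On the real line, $|g_{\tau'}(t)|$ increases with $|t-\tau'|$. Thus $|g_{\tau'}(\tau)|\ge|g_{\tau'}(s^+)|$ for $\tau'>\tau$, and $|g_{\tau'}(\tau)|\ge|g_{\tau'}(s^-)|$ for $\tau'<\tau$. It follows that
$$
|G_\tau(\tau)|\ge|G(s^-)|\,|G(s^+)|\ge\tfrac14e^{-4R}.
$$
The function
$$
I(t)=\sum_{\tau\in T}q(\tau)\frac{G_\tau(t)}{G_\tau(\tau)}W(t-\tau)
$$
agrees with $q$ on $T$. For real $t$, separation gives
$$
\sum_{\tau\in T} W(t-\tau)\le2+\frac{8R}{\pi\eta}\le5Re^R .
$$
Therefore $|I|\le A:=40Re^{5R}\nu$ on $\Sigma$. Applying (12) to $q-I$ gives
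$$
|q|\le e^{nR}\|q\|_\infty|G|+2A\quad\text{on }\mathbb R. \tag{14}
$$

*Conclusion.* By (13), (14) and $|u|\le2$,
$$
\int_{\mathbb R}|uq|\,W_0\le16Re^{-\varepsilon R}\|q\|_\infty+11RA.
$$
Let $m=\|uq\|_\infty$, and choose $t_0$ with $|uq(t_0)|\ge3m/4$. The spectrum of $uq$ lies in $[-2,2]$, so $|uq|\ge m/4$ for $|t-t_0|\le1/4$. On that interval $W_0\ge0.9$. The integral is therefore at least $m/9$. Since $R^2\le e^R$, this proves (4). ∎

## Appendix B. Proof of the Upper Bound in Theorem 3

Let $\|x\|=\|y\|=1$, $d=d(x,y)$, $\delta=\delta(x)>0$ and $\lambda=b/\delta\ge3$. Let $P$ and $S$ be the polynomials of $x$ and $y$, and let $q$ be as in (3).

### 1) Consequences of the margin

We claim that
$$
|P(\zeta)|+|P^*(\zeta)|\ge\delta(1-|\zeta|),\qquad|\zeta|<1, \tag{15}
$$
$$
2b|X(t)|+2|x'(t)|\ge\delta,\qquad t\in\mathbb R. \tag{16}
$$
For (15), solve $\alpha+\beta\zeta^n=P(\zeta)$ and $\alpha\bar\zeta^{\,n}+\beta=\overline{P^*(\zeta)}$. Then $P-\alpha-\beta z^n$ satisfies (D1), and
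$$
(|\alpha|+|\beta|)(1-|\zeta|)\le|P(\zeta)|+|P^*(\zeta)|.
$$
For (16), subtract from $X(s)$ the function
$$
e^{ia(s-t)}\big[X(t)+i\beta(e^{i(s-t)}-1)\big],\qquad\beta=\operatorname{Re}(iaX(t))-x'(t).
$$
The result satisfies (D2) at $t$. The function subtracted has norm at most $(1+2a)|X(t)|+2|x'(t)|$, which proves (16).

### 2) A Lipschitz bound for the phase

Let $Q=\|q\|_\infty=|q(t_0)|$. If $|X(t_0)|<\delta/(4b)$, then $|x'(t_0)|\ge\delta/4$ by (16). Since $|x''|\le b^2$, the value of $x$ then changes by at least $1/(32\lambda^2)$ between $t_0$ and $t_0+\delta/(4b^2)$. In either case there is a point $t$ within $1/(2b)$ of $t_0$ at which
$$
|X(t)|\ge\frac1{64\lambda^2},\qquad|q(t)|\ge\frac Q2.
$$

The function $Xq$ has only the positive frequencies $a-n,\dots,b+n$. It is thus the analytic signal of $xq$, an instance of Bedrosian's theorem [14]. There are at most $2b$ such frequencies, so $\|Xq\|_\infty\le4b\|xq\|_\infty$. With $u=x+y$, (6) now gives
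$$
Q\le512\lambda^3\big(\|uq\|_\infty+d\big).
$$
Insert (7) with $R=C_0\varepsilon^{-1}\log\lambda$. Since $1/\varepsilon\le\lambda$, a large absolute $C_0$ makes the coefficient of $Q$ on the right at most $1/2$. Hence
$$
Q\le\lambda^{C/\varepsilon}d. \tag{17}
$$

Put $E=Q+d$. It remains to prove that $\|x-y\|\le\lambda^CE$. We may assume that $E$ is smaller than any fixed negative power of $\lambda$, since otherwise the claim is trivial.

### 3) Local approximate quotients

Let $N(z)=\max(1,|z|)^n$, and define $p=|P|/N$ and $p^*=|P^*|/N$ on the Riemann sphere. These functions are $b$-Lipschitz in $z$ for $|z|\le1$, and in $1/z$ for $|z|\ge1$. Also $p(1/\bar z)=p^*(z)$. Choose
$$
\rho=\frac{\delta}{100b^2},\qquad\tau=\lambda^{-K},\qquad\mu=\frac{\delta\tau}4,
$$
where $K$ is a sufficiently large absolute constant. We show that each component $\Omega$ of $\{p<\mu\}$ carries a holomorphic function $g_\Omega$ with
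$$
|S-g_\Omega P|\le\lambda^CEN\quad\text{on }\Omega. \tag{18}
$$
At infinity this is read after division by $N$.

Suppose first that $\Omega$ avoids the annulus $|\log|z||\le\tau$. By (15) and its reflection, $p^*\ge\mu$ on $\Omega$. The polynomial $P^*S-PS^*$ has degree at most $2n$ and modulus $2|q|$ on the circle. It is therefore bounded by $2QN^2$. Thus $g_\Omega=S^*/P^*$ satisfies (18).

Otherwise $\Omega$ contains a point $e^{it_1}$ with $|\operatorname{Im}t_1|\le\tau$. At $t_2=\operatorname{Re}t_1$ we have $|X(t_2)|\le2b\tau$, so $|X'(t_2)|\ge|x'(t_2)|\ge\delta/4$ by (16). Let $D$ be the disc $|t-t_2|\le\rho$. By (1), both $X'$ and $x'$ differ on $D$ by at most $\delta/50$ from their values at $t_2$. This has two consequences.

First, $|X|\ge\delta\rho/20$ on the circle $|t-t_2|=\rho/2$, and so $p(e^{it})\ge\delta\rho/40>\mu$ there. Hence $\Omega$ lies in the image of $D$ under $t\mapsto e^{it}$.

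Second, $x$ has a real zero $t_*$ with $|t_*-t_2|\le10\lambda\tau\le\rho/4$. The function $x_1=x/(t-t_*)$ satisfies $|x_1|\ge\delta/5$ on $D$.

For any $d'$ slightly larger than $d$, the signal $x$ takes both values $\pm d'$ within $5d'/\delta$ of $t_*$. At these two points $y\ge-d$ and $y\le d$, respectively, so $|y|\le d$ somewhere between them. By (1), $|y(t_*)|\le6\lambda d$.

Set $y_1=(y-y(t_*))/(t-t_*)$. The identity $xY-yX=iq$ gives
$$
(t-t_*)(x_1Y-y_1X)=iq+y(t_*)X.
$$
The right side is at most $12\lambda E$ in modulus on $D$, and $|t-t_*|\ge3\rho/4$ on $\partial D$. The maximum principle yields
$$
\Big|Y-\frac{y_1}{x_1}X\Big|\le\frac{80\lambda E}{\rho\delta}\quad\text{on }D.
$$
Thus $g_\Omega=y_1/x_1$, regarded as a function of $z=e^{it}$, satisfies (18).

### 4) Gluing

We join the local quotients by the $\bar\partial$ method familiar from the corona problem [15]. Let $\theta$ be the continuous function of $p$ that equals one for $p\le\mu/3$, vanishes for $p\ge2\mu/3$, and is linear in between. Define
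$$
g=(1-\theta)\,S/P+\theta\,g_\Omega\ \text{ on each }\Omega,\qquad g=S/P\ \text{ elsewhere}.
$$
This is a Lipschitz function on the sphere. Its derivative $\bar\partial g=(g_\Omega-S/P)\,\bar\partial\theta$ is supported where $\mu/3\le p\le2\mu/3$. By (18) and the Lipschitz bounds for $p$,
$$
|\bar\partial g(z)|\le\lambda^CE\min(1,|z|^{-2}).
$$
The Cauchy–Pompeiu formula gives
$$
|g(z)-g(\infty)|\le\frac1\pi\int_{\mathbb C}\frac{|\bar\partial g(\xi)|}{|z-\xi|}\,dA(\xi)\le\lambda^CE.
$$
On the unit circle we also have $|S-gP|\le\lambda^CE$, by (18). Hence $|Y-\gamma X|\le\lambda^CE$ on $\mathbb R$, where $\gamma=g(\infty)$.

At a point where $|X|=1$, this shows that $|\operatorname{Im}\gamma|\le Q+\lambda^CE$. Comparing norms shows that $\big||\gamma|-1\big|\le\lambda^CE$. Therefore $\|y-x\|\le\lambda^CE$ or $\|y+x\|\le\lambda^CE$.

Finally, $\|x\|_\infty\ge1/(2b)$, because $P$ has at most $b$ coefficients, each bounded by $2\|x\|_\infty$. The second alternative would then force $d\ge1/(4b)$, contrary to the smallness of $E$. The first alternative and (17) prove the upper bound. ∎

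## Appendix C. Proof of the Lower Bound in Theorem 3

We use an elementary division estimate. If $F$ has degree at most $k\in\{1,2\}$ and $P_1$ has degree at most $n-k$, then
$$
\|F\|\,\|P_1\|\le(2b^2)^k\|FP_1\|. \tag{19}
$$
It suffices to treat $F=\alpha z+\beta$ with $\max(|\alpha|,|\beta|)=1$. Solve recursively for the coefficients of $P_1$, starting at the end corresponding to the larger of $|\alpha|$ and $|\beta|$. Each coefficient is at most $b\|FP_1\|$ in modulus, which gives (19).

The choice $y=-x$ shows that $\kappa\ge2$, so we may assume that $\delta\le(64b^2)^{-2}$. Choose $x_0\in\mathcal D$ with $\|x-x_0\|=\delta$.

*Case (D1).* Here $x_0=|e^{it}-\zeta|^2x_1$, where $x_1=\operatorname{Re}\big(e^{i(a+1)t}P_1(e^{it})\big)$ and $\deg P_1\le n-2$. Let $y_1$ and $y_2$ be the normalizations of $x_1$ and $(1+\cos t)x_1$. Both belong to $\mathcal P$, and their signs never conflict with that of $x_0$. Hence $d(x,y_j)\le\delta$.

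The polynomial of $y_1-y_2$ is $FP_1$, with $F$ of degree at most two and $|F(-1)|=1/\|P_1\|$. By (19), $\|y_1-y_2\|\ge1/(4b^4)$. One of the two signals is therefore at least $1/(8b^4)$ from $x$. Thus $\kappa\ge1/(8b^4\delta)$, with $\kappa=\infty$ if $\delta=0$.

*Case (D2).* Translate the exceptional time to zero. Then
$$
X_0=\sin(t/2)X_1,\qquad X_1=e^{i(a+1/2)t}P_1(e^{it}),\qquad\deg P_1\le n-1,
$$
and $x_1=\operatorname{Re}X_1$ vanishes at zero. By (19), $1/2\le\|P_1\|\le3b^2$.

For $0<h\le1$, let $y\in\mathcal P$ be the normalization of $\sin((t-h)/2)\,x_1$. Within a period, its sign conflicts with that of $x_0$ only on $[0,h]$. There $|x_0|\le2b^3h^2$, by (1). Hence
$$
d(x,y)\le\delta+2b^3h^2.
$$
The polynomial of $x_0/\|x_0\|-y$ is $FP_1$, where $F$ has degree at most one and
$$
|F(e^{ih})|=\frac{\sin(h/2)}{\|x_0\|}\ge\frac h4.
$$
By (19), $\|x-y\|\ge h/(16b^2)-2\delta$. If $\delta>0$, take $h=\sqrt\delta$ to obtain $\kappa\ge1/(96b^5\sqrt\delta)$. If $\delta=0$, let $h\to0$ to obtain $\kappa=\infty$. ∎

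## Appendix D. Proof of the Dither Theorem

Since $\mathbb E\|w\|\le2b$, we have $\|x\|\le H:=5b/\beta$ with probability at least $1-\beta/2$. Suppose in addition that $\operatorname{dist}(x,\mathcal D)\le r\le\sigma$. Then $x$ is within $r$ of a signal of norm at most $2H$ in one of the spaces in (9).

By (19), changing $\zeta$ by at most $h$ while keeping the quotient polynomial fixed moves such a signal in $L_\zeta$ by at most $32b^4Hh$. By (1), translating a signal in $L'_t$ by at most $h$ moves it by at most $2bHh$.

Take $h$-nets of the parameters with $h=r/(32b^4H)$. Then $x$ lies within $2r$ of one of $Ch^{-2}$ fixed subspaces of codimension four, or of one of $Ch^{-1}$ fixed subspaces of codimension three.

The Euclidean norm of the coefficients is at most the envelope norm. The Gaussian density bound therefore shows that $x$ lies within $2r$ of a given subspace of codimension $k\le4$ with probability at most $C(r/\sigma)^k$. The total probability is at most
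$$
Cb^8H^2r^2\sigma^{-4}.
$$
This is at most $\beta/2$ for $r=c\sigma^2\sqrt\beta/(b^4H)$. Since $\mathcal D$ is a cone, $\delta(x/\|x\|)\ge r/H$ with probability at least $1-\beta$. This is the stated bound for the margin, and Theorem 3 gives the bound for $\kappa$. ∎
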